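\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amssymb,cite,hyperref,lmodern}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\spece}{spec_{ess}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Indefinite Laplacians with purely continuous spectrum]{Self-adjoint indefinite Laplacians with purely continuous spectrum}
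\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the generic spectral type of the operator $L=-\mathrm{div}\,h\,\mathrm{grad}$ in a bounded smooth domain of $\RR^3$, where $h$ jumps from $1$ to $-1$ across a smooth closed surface. For an open and dense set of surfaces there are only two possibilities. Either the Gauss curvature is positive and the spectrum is discrete, or, for a generic outer boundary, the spectrum is purely absolutely continuous and fills the real axis with infinite multiplicity. The round torus is of the second kind. We also give explicit surfaces for which the spectrum is the real axis and is either pure point or purely singular continuous, depending on the outer boundary alone.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
This paper takes up the study of critical indefinite Laplacians in \cite{bk,cpp,pan} and asks what their essential spectrum consists of.

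Let $\Omega_-\subset\RR^3$ be a bounded smooth domain. We call $\Sigma:=\partial\Omega_-$ the \emph{interface}, and any bounded smooth domain $\Omega\supset\overline{\Omega_-}$ a \emph{container}. Put $\Omega_+:=\Omega\setminus\overline{\Omega_-}$ and $H^s(\Omega\setminus\Sigma):=H^s(\Omega_-)\oplus H^s(\Omega_+)$. The operator $L_{\min}:(u_-,u_+)\mapsto(-\Delta u_-,\Delta u_+)$ is defined on the functions in $H^2(\Omega\setminus\Sigma)$ with
\[
u_+=0\text{ on }\partial\Omega,\qquad u_-=u_+\text{ and }\partial_-u_-=\partial_+u_+\text{ on }\Sigma,
\]
where $\partial_\pm$ is the outer normal derivative for $\Omega_\pm$. It is essentially self-adjoint in $L^2(\Omega)$ by \cite[Thm.~1]{cpp}, and we write $L$ for its closure. It models a dielectric in contact with a negative-index material at the critical contrast.

At non-critical contrast the spectrum is discrete \cite{bbdr,cpp,cdv25}. At the critical contrast, an infinitely degenerate zero eigenvalue was found on a rectangle in \cite{bk}. By \cite[Thm.~3]{cpp}, the operator $L$ has compact resolvent if the Gauss curvature $K$ of $\Sigma$ is positive, while $0\in\spece L$ if $\Sigma$ has a flat part; see \cite{ngu} for the role of convexity in the related Helmholtz problem. Recently, Pankrashkin \cite{pan} showed that a cylindrical part of $\Sigma$ produces a half-line of essential spectrum, and that two such parts can produce the whole axis.

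These results leave the spectral type open. It is the spectral type that tells whether waves are stored in bound states or are lost to the interface. Losses of this kind are known at corners, where they are called black-hole waves \cite{bcc} and correspond to absolutely continuous spectrum of the plasmonic problem \cite{per}. Neumann Laplacians on bounded domains can also have absolutely continuous spectrum if the boundary is irregular \cite{sim}. We are not aware of an earlier result on continuous spectrum of $L$ for a smooth interface.

\subsection{Main results}
We give the set of interfaces, and the set of containers of a fixed interface, the $C^\infty$ topology. Both are Baire spaces. A statement holds for a \emph{generic} container if it holds outside a meagre set. Let $\cM$ be the operator of multiplication by the independent variable in $L^2(\RR,\ell^2)$.

\begin{theorem}\label{thm1}
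For an open and dense set of interfaces, containing all round tori, the following alternative holds.
\begin{itemize}
\item[(a)] If $K>0$ on $\Sigma$, then $L$ has compact resolvent for every container.
\item[(b)] Otherwise $L$ is unitarily equivalent to $\cM$ for a generic container. In particular, its spectrum is $\RR$ and is purely absolutely continuous.
\end{itemize}
\end{theorem}

In case (b) the interface absorbs every state, although it is smooth and there is no dissipation. Indeed, if a bounded function $\chi$ vanishes near $\Sigma$, then $\chi(L-\rmi)^{-1}$ is compact by elliptic regularity. Hence $\|\chi e^{-\rmi tL}f\|\to0$ as $t\to\pm\infty$ for all $f\in L^2(\Omega)$.

Theorem~\ref{thm1} combines three statements. Let $\II$ be the second fundamental form of $\Sigma$, taken positive when $\Omega_-$ is a ball. For $\xi\in T^*\Sigma\setminus0$ let $\xi^\perp$ be a tangent vector of length $|\xi|$ annihilated by $\xi$, and set
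\begin{equation}\label{eq-a}
a(x,\xi):=-\II_x(\xi^\perp,\xi^\perp)/|\xi|.
\end{equation}
The Hamiltonian field $H_a$ has a complete flow $\Phi_t$. Its orbits $(x(t),\xi(t))$ in $\{a=0\}$ are the \emph{null bicharacteristics}. Over $\{K<0\}$ they project to the asymptotic curves of $\Sigma$. We call $\Sigma$ \emph{non-trapping} if $\sup_{t\in\RR}|\xi(t)|=\infty$ on every null bicharacteristic.

\begin{theorem}\label{thm2}
Let $\Sigma$ be non-trapping with $\min K<0$, and let $\Omega$ be any container. Then $(L-z)^{-1}$, as a map from $H^{1/10}(\Omega\setminus\Sigma)$ to its dual, continues meromorphically from $\{\im z>0\}$ to $\{\im z>-c\}$ for some $c>0$. The operator $L$ has no singular continuous spectrum, its eigenvalues have finite multiplicities and no finite accumulation point, and its absolutely continuous part is unitarily equivalent to $\cM$.
\end{theorem}

\begin{theorem}\label{thm3}
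The non-trapping interfaces with $\min K\ne0$ form an open and dense set, which contains all round tori.
\end{theorem}

\begin{theorem}\label{thm4}
Let $\Sigma$ be any interface. Then $\spece L$ does not depend on the container, and for a generic container $L$ has no eigenvalue in the interior of $\spece L$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take the set from Theorem~\ref{thm3}. Part (a) is \cite[Thm.~3]{cpp}. In case (b) we have $\min K<0$. Theorem~\ref{thm2} gives $\spece L=\RR$, Theorem~\ref{thm4} removes all eigenvalues, and Theorem~\ref{thm2} identifies the operator.
\end{proof}

The restriction to a generic set of interfaces is necessary, as the other two spectral types also occur in pure form.

\begin{theorem}\label{thm5}
Let $\Omega_-=\{x_1^2+x_2^2<\rho(x_3)^2,\ c<x_3<d\}$, where $\rho$ is smooth and positive on $(c,d)$ and tends to $0$ at both ends. Assume that $\Sigma$ is smooth and that $K>0$ at its two poles.
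\begin{itemize}
\item[(a)] If the container is invariant under the rotations about the $x_3$-axis, then $L$ has an orthonormal basis of eigenfunctions.
\item[(b)] For every container, $L$ has no absolutely continuous spectrum.
\item[(c)] Assume that $\{\rho''>0\}$ has a component $(z_1,z_2)$ such that $\rho'''(z_1)\rho'''(z_2)=0$ or $\int_{z_1}^{z_2}\sqrt{\rho''/\rho}\notin\pi\mathbb{Q}$. Then $\spec L=\RR$ for every container, and the spectrum is purely singular continuous for a generic container.
\end{itemize}
\end{theorem}

For example, let $\Omega_-$ be a cylinder closed by two smooth convex caps of revolution. By Theorems~\ref{thm4} and~\ref{thm5}, the half-line $(-\infty,0)$ found in \cite{pan} is dense point spectrum in a coaxial ball, and purely singular continuous spectrum in a generic container.

Our proofs build on the following ideas. The reduction to $\Sigma$ is that of \cite{cpp}. For Theorem~\ref{thm2} we use escape functions, as was done for operators of order zero in \cite{csr,cdv20,dz}, together with weighted spaces in the manner of \cite{fs}. Theorem~\ref{thm3} follows Peixoto's scheme \cite{pei,pdm}, whose relevance to escape functions was noted in \cite{cdv20} on the basis of \cite{gir}. Structural stability of asymptotic curves was studied in \cite{ggs}. The difficulty here is that we may deform only the surface, and that every deformation moves both families of asymptotic curves. Theorem~\ref{thm4} is an analog, for boundary variations, of the rank-one theorem of Gordon \cite{gor} and del Rio, Makarov and Simon \cite{dms}.

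Section~\ref{sec2} contains preparations, and Sections~\ref{sec3}--\ref{sec6} prove Theorems~\ref{thm2}--\ref{thm5} in this order.

\section{Preparations}\label{sec2}

\subsection{Reduction to the interface}
Let $\Lambda:=(1-\Delta_\Sigma)^{1/2}$, and let $L_D$ be the direct sum of $-\Delta$ in $\Omega_-$ and $\Delta$ in $\Omega_+$ with Dirichlet conditions. For $z\notin\spec L_D$ and $v$ on $\Sigma$, let $u=G_zv$ solve
\[
-\Delta u_-=zu_-,\quad \Delta u_+=zu_+,\quad u_\pm=\Lambda^{1/2}v\text{ on }\Sigma,\quad u_+=0\text{ on }\partial\Omega,
\]
and put $P(z)v:=\Lambda^{1/2}(\partial_-u_--\partial_+u_+)$. Write $G:=G_0$ and $A:=P(0)$.

Up to terms of order $-1$, the Dirichlet-to-Neumann map of $\Omega_\pm$ on $\Sigma$ is $\sqrt{-\Delta_\Sigma}$ plus an operator with symbol $\mp a/(2|\xi|)$, see \cite[Ch.~12, App.~C]{tay}. So $A$ is a symmetric pseudodifferential operator of order one with principal symbol $a$. A change of container changes it by a smoothing operator. By \cite[Secs.~2--4]{cpp}, $A$ is self-adjoint on $\{v\in L^2(\Sigma):Av\in L^2(\Sigma)\}$, and for non-real $z$ the map $P(z):\dom A\to L^2(\Sigma)$ is invertible with
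\begin{equation}\label{krein}
(L-z)^{-1}=(L_D-z)^{-1}+G_zP(z)^{-1}G_{\bar z}^*.
\end{equation}

We use standard properties of Poisson operators \cite{gru}. For $s\ge0$ the maps $G:H^s(\Sigma)\to H^s(\Omega\setminus\Sigma)$ and $G^*:H^s(\Omega\setminus\Sigma)\to H^s(\Sigma)$ are bounded. Moreover $G^*G-1$ is pseudodifferential of order $-1$, because each side of $\Sigma$ contributes $|\xi|\int_0^\infty e^{-2t|\xi|}\dd t=\frac12$ to the principal symbol of $G^*G$. We have $G_z=G+z(L_D-z)^{-1}G$, and Green's formula gives
\[
P(z)=A-zG^*G_z=A-z+R(z),\qquad R(z):=z(1-G^*G)-z^2G^*(L_D-z)^{-1}G.
\]
The operator $G^*(L_D-z)^{-1}G$ maps $L^2$ to $H^2$, hence $H^{-1}$ to $H^1$ by duality and interpolation. Thus $R(z):H^{-1/2}(\Sigma)\to H^{1/2}(\Sigma)$ is meromorphic in the whole plane. Here and below, meromorphic families have polar parts of finite rank.

\begin{lemma}\label{lem-tr}
For $\phi\in C_0(\RR)$ the operator $\phi(L)-G\phi(A)G^*$ is compact. In particular, $\spece L=\spece A$, and this set does not depend on the container.
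\end{lemma}

\begin{proof}
For $\phi(E)=(E\mp\rmi)^{-1}$ use \eqref{krein} and the compactness of $(L_D-z)^{-1}$, $G_z-G$ and $R(z)$. As $G^*G-1$ is compact, $\phi\mapsto G\phi(A)G^*$ is a $*$-homomorphism modulo compact operators, and the Stone--Weierstrass theorem gives the first claim. Hence $\phi(L)$ is compact if and only if $\phi(A)$ is.
\end{proof}

\subsection{Wave packets on an asymptotic curve}
Near a point with $K<0$ there are \emph{asymptotic coordinates} $(x,y)$, in which $\II$ is a multiple of $\dd x\,\dd y$.

\begin{lemma}\label{lem-wp}
Let $\Gamma$ be a null bicharacteristic passing over a point with $K<0$.
\begin{itemize}
\item[(a)] There are $v_j\in C^\infty(\Sigma)$, the images of an orthonormal sequence under a bounded operator, with $\|v_j\|\to1$, $\|Av_j\|=\cO(1)$ and $\|v_j\|_{H^1}=\cO(j^2)$.
\item[(b)] If $\Gamma$ is not periodic, then $\spece L=\RR$.
\end{itemize}
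\end{lemma}

\begin{proof}
Choose asymptotic coordinates, with dual variables $(\xi,\eta)$, such that $\Gamma$ contains $(0,0;0,1)$. Then $a=e\,\xi\eta(\xi^2+\eta^2)^{-1/2}$ with $e\ne0$ of degree zero, and $\Gamma$ contains the segment $\{(x,0;0,1)\}$. Take a cutoff $\chi$ equal to $1$ near $0$, and $\vartheta\neq0$ with Fourier transform in $C_c^\infty(-\frac12,\frac12)$. Set
\[
v_j(x,y):=\chi(x)\chi(y)\,j^{1/2}\vartheta(jy)e^{\rmi j^2y}.
\]
The functions $j^{1/2}\vartheta(jy)e^{\rmi j^2y}$ have equal norms and disjoint Fourier supports. Locally $A=A_1\partial_x+A_2$ with $A_1,A_2$ of order zero. This gives (a) after normalizing $\vartheta$.

With $j^{-2}$ as semiclassical parameter, the $v_j$ are microlocalized on a compact arc of $\Gamma$. If $\Gamma$ is not periodic, then $\Phi_t$ moves this arc off itself for all $|t|$ larger than some $T$. By Egorov's theorem, $\langle v_j,e^{-\rmi tA}v_j\rangle\to0$ for these $t$. The spectral measures of $v_j$ for $A$ have bounded second moments, so a subsequence converges weakly to a probability measure $\mu$. Its Fourier transform has compact support. Hence $\mu$ has a real-analytic density, and $\supp\mu=\RR$. Since $v_j\to0$ weakly, $\supp\mu\subset\spece A$.
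\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sec3}
In this section $s:=1/10$.

\subsection{An escape function}
The next argument is familiar from the theory of quasi-Anosov maps \cite{mane}.

\begin{lemma}\label{lem-esc}
An interface is non-trapping if and only if there is a real $k\in C^\infty(T^*\Sigma\setminus0)$, homogeneous of degree $s$, with $H_ak>0$ on $\{a=0\}$. In particular, non-trapping is an open condition.
\end{lemma}

\begin{proof}
Given such a $k$, we have $\dot k>0$ and $\dot k\ge c|k|$ along null bicharacteristics. So $k$, and with it $|\xi|$, is unbounded on each of them.

Conversely, let $\Sigma$ be non-trapping. We claim that for some $T$ one has $\max_\pm|\xi(\pm T)|^s\ge3|\xi(0)|^s$ on all null bicharacteristics. Otherwise there are $T_j\to\infty$ and orbits with $|\xi_j(0)|=1$ and $|\xi_j(\pm T_j)|^s<3$. Let $m_j=|\xi_j(t_j)|$ be the maximum of $|\xi_j|$ on $[-T_j,T_j]$. If a subsequence of $m_j$ is bounded, a limit of the orbits is a bounded null bicharacteristic. If $m_j\to\infty$, then $T_j-|t_j|\to\infty$, as $\log|\xi_j|$ has uniformly bounded derivative. A limit of the orbits with fibre component $\xi_j(t_j+\cdot)/m_j$ is then bounded. This proves the claim. Now $k:=\int_0^T(|\xi(t)|^s-|\xi(-t)|^s)\,\dd t$ satisfies $H_ak=|\xi(T)|^s+|\xi(-T)|^s-2|\xi|^s>0$ on $\{a=0\}$.
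\end{proof}

\subsection{Continuation of the resolvent}
By homogeneity and compactness, $H_ak+Ca^2|\xi|^{s-2}\ge c_1|\xi|^s$ everywhere, with $c_1>0$. Multiply $k$ by a cutoff at scale $N$ so that it vanishes for $|\xi|\le N$, and set
\[
w:=k+\sqrt{1+k^2},\qquad b:=\frac{H_aw}{w}=\frac{H_ak}{\sqrt{1+k^2}}.
\]
Since $1\le\sqrt{1+k^2}\le C|\xi|^s$ for large $|\xi|$, there is $c>0$ with
\begin{equation}\label{eq-b}
b+Ca^2|\xi|^{s-2}\ge2c\quad\text{for large }|\xi|.
\end{equation}
The symbols $w$, $w^{-1}$ and $b$ belong to $S^s_{1-s,s}$. Let $\Psi^m$ be the operators with symbols in $S^m_{1-s,s}$. Each step of the symbolic calculus gains $1-2s=4/5$ orders.

As $N\to\infty$ we have $w^{\pm1}-1\to0$ in $S^{2s}_{1-s,s}$, so $\Op(w^{\pm1})\Op(w^{\mp1})-1\to0$ in $\Psi^{-2/5}$. We fix $N$ so large that $W:=\Op(w)$ is invertible. Then $W^{-1}-\Op(w^{-1})\in\Psi^{-1/2}$ and $[A,W]+\rmi\Op(wb)\in\Psi^{-1/2}$, whence
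\[
W^{-1}AW-A+\rmi\Op(b)\in\Psi^{-3/10}.
\]
Put $Q:=C'(A\Lambda^{s-2}A+\Lambda^{-s})$ and $\widetilde A:=W^{-1}AW-\rmi Q$. For large $C'$, \eqref{eq-b} and the sharp G\aa rding inequality give
\[
\im\langle v,\widetilde Av\rangle\le-c\|v\|^2,\qquad v\in C^\infty(\Sigma).
\]
Since $\widetilde A-A\in\Psi^s$, the commutators of $\widetilde A$ with Friedrichs mollifiers are uniformly bounded in $L^2$. So $C^\infty(\Sigma)$ is a core for the maximal realizations of $\widetilde A$ and of its formal adjoint. It follows that the maximal realization of $\widetilde A-z$ is invertible for $\im z>-c$.

The operators $A\Lambda^{s-2}$ and $Q-C'A\Lambda^{s-2}\widetilde A$ have negative order, so $Q(\widetilde A-z)^{-1}$ is compact. Therefore
\[
W^{-1}P(z)W=\big(1+\mathcal K(z)\big)(\widetilde A-z),\qquad
\mathcal K(z):=\big(\rmi Q+W^{-1}R(z)W\big)(\widetilde A-z)^{-1},
\]
where $\mathcal K$ is a meromorphic family of compact operators on $\{\im z>-c\}$.

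Let $\im z$ be large. Then $A-z$ is injective on $H^{-s}(\Sigma)$, because $\Lambda^{-s}A\Lambda^s-A$ is bounded. If $v\in H^{-s}$ and $P(z)v\in L^2$, then $(A-z)v\in L^2$, and this injectivity gives $v\in\dom A$. Consequently $1+\mathcal K(z)$ is injective, hence invertible, and
\[
P(z)^{-1}=W(\widetilde A-z)^{-1}\big(1+\mathcal K(z)\big)^{-1}W^{-1}\quad\text{on }H^s(\Sigma).
\]
By the meromorphic Fredholm theorem \cite[App.~C]{dzb}, the right-hand side is meromorphic on $\{\im z>-c\}$ as a map $H^s\to H^{-s}$. The family $G_{\bar z}^*=G^*(1+z(L_D-z)^{-1})$ is meromorphic as a map $H^s(\Omega\setminus\Sigma)\to H^s(\Sigma)$. So \eqref{krein} gives the continuation of $(L-z)^{-1}$.

\subsection{Spectral type and multiplicity}
The operator $B:=|L_D|^{-s/2}$ has the dense range $H^s(\Omega\setminus\Sigma)$, since $s<1/2$. Let $S(z)$ be the continuation of $B(L-z)^{-1}B$, and put $D(z):=(S(z)-S(\bar z)^*)/(2\pi\rmi)$. By Stone's formula, away from the discrete set of real poles of $S$ the measure $I\mapsto B1_I(L)B$ has the density $D(E)$. So there is no singular continuous spectrum, and the eigenvalues are poles of $S$. They have finite multiplicity because the residues have finite rank. The function $D$ has no real poles, as its matrix elements are integrable.

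The multiplicity of the absolutely continuous part equals $\operatorname{rank}D(E)$ for almost every $E$. Suppose that the rank is at most $r<\infty$ on a set of positive measure. All determinants $\det(\langle f_i,D(E)f_j\rangle)_{i,j\le r+1}$ are analytic, so the rank is at most $r$ everywhere. For any bounded interval $I$ we obtain
\[
\tr B1_I(L)B\le r\int_I\|D(E)\|\,\dd E+\sum_{E\in I}\tr B1_{\{E\}}(L)B<\infty.
\]
Thus $B1_I(L)$ is Hilbert--Schmidt. With $v_j$ from Lemma~\ref{lem-wp}(a) and $u_j:=Gv_j$, it follows that $\sum_j\|B1_I(L)u_j\|^2<\infty$.

On the other hand, $\|Av_j\|=\cO(1)$ and Lemma~\ref{lem-tr} show that, for a large fixed $I$ and all large $j$,
\[
\tfrac12\le\langle u_j,1_I(L)u_j\rangle\le\|B^{-1}u_j\|\,\|B1_I(L)u_j\|\le Cj^{2s}\|B1_I(L)u_j\|.
\]
As $\sum j^{-4s}=\infty$, this is a contradiction. The multiplicity is therefore infinite almost everywhere on $\RR$, and Theorem~\ref{thm2} is proved.

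\section{Proof of Theorem~\ref{thm3}}\label{sec4}
Openness follows from Lemma~\ref{lem-esc}, and round tori are treated in Subsection~\ref{ss-sym}. Here we prove density. The field $H_a$ descends to a vector field $V$ on $Z:=\{a=0\}/\RR_+$.

\subsection{Conditions on jets}
For a parametrization $r(x,y)$ of $\Sigma$ by asymptotic coordinates, define the classical projective invariants $\beta,\gamma$ by $r_{xx}\in\beta r_y+\RR r_x$ and $r_{yy}\in\gamma r_x+\RR r_y$. Consider relations
\begin{equation}\label{rel}
g_1(y)\beta+g_2(y)\beta_y+f_1(x)\gamma+f_2(x)\gamma_x=0.
\end{equation}
A relation is \emph{proper} at a point if $(f_2,g_2)\ne(0,0)$ there, or if $f_2\equiv g_2\equiv0$ and $(f_1,g_1)\ne(0,0)$ there. In new coordinates $\tilde x(x),\tilde y(y)$ one has $\tilde\beta=\beta\tilde y'/\tilde x'^2$ and $\tilde\gamma=\gamma\tilde x'/\tilde y'^2$. So the existence of a proper relation does not depend on the coordinates.

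\begin{lemma}\label{lem-jet}
There is an open and dense set $\mathcal G_0$ of interfaces with these properties:
\begin{itemize}
\item[(G1)] $\dd K\ne0$ on $\{K=0\}$, zero is a regular value of $a$, and all zeros of $V$ are hyperbolic and have non-zero divergence;
\item[(G2)] $\Sigma$ contains no straight segment;
\item[(G3)] at no point with $K<0$ does a proper relation \eqref{rel} hold in the sense of Taylor series.
\end{itemize}
\end{lemma}

\begin{proof}
We show that a violation forces the $N$-jet of $\Sigma$ at some point into a semialgebraic set of codimension at least three, for a large fixed $N$. Thom's transversality theorem, applied to the closure of this set, then proves the lemma. For (G2), contact of order $N$ with a line is such a condition.

For (G1) only points with $K=0$ matter. Write $\Sigma$ as a graph $F(X,Y)=\frac\kappa2Y^2+\cO(3)$, and exclude $\kappa=0$. With $p$ the slope of $\xi^\perp$, the set $Z$ is locally given by $\mathcal P:=F_{XX}+2pF_{XY}+p^2F_{YY}=0$. Up to a non-vanishing factor,
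\[
V=\mathcal P_p\,\partial_X+p\mathcal P_p\,\partial_Y-(\mathcal P_X+p\mathcal P_Y)\,\partial_p.
\]
At the origin, $\dd\mathcal P=F_{XXX}\dd X+F_{XXY}\dd Y$ and $\dd K=\kappa\,\dd\mathcal P$, and $V$ vanishes exactly when $F_{XXX}=0$. In that case its linearization on $Z$ has trace $-F_{XXY}$ and determinant $2(\kappa F_{XXXX}-3F_{XXY}^2)$. Each failure of (G1) thus imposes three independent conditions.

For (G3), an affine map brings the Taylor series to the form $F=XY+\sum_{j\ge3}F_j$, with $F_j$ homogeneous of degree $j$. Normalize the asymptotic coordinates by $x(X,0)=X$ and $y(0,Y)=Y$. Then $y_X+py_Y=0$ with
\[
p=-F_{XX}\big/\big(F_{XY}+\sqrt{F_{XY}^2-F_{XX}F_{YY}}\,\big),
\]
and $\beta=-\Hess y\,(\partial_x,\partial_x)$. Hence the part of $\beta$ of degree $j-3$ is $-\frac12\partial_X^3F_j$ plus a polynomial in the coefficients of $F_3,\dots,F_{j-1}$. The same holds for $\gamma$ with $-\frac12\partial_Y^3F_j$.

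If $(f_2,g_2)(0)\ne0$, the part of \eqref{rel} of degree $j-4$ therefore determines $\big(g_2(0)\partial_X^3\partial_Y+f_2(0)\partial_X\partial_Y^3\big)F_j$ from $F_3,\dots,F_{j-1}$ and the coefficients of the $f_i,g_i$. This operator maps the homogeneous polynomials of degree $j$ onto those of degree $j-4$, so four parameters remain free in $F_j$. In the other proper case, three remain. The $N$-jets in question thus form a semialgebraic set of dimension $\cO(N)$ in a space of dimension about $N^2/2$.
\end{proof}

Let $\Sigma\in\mathcal G_0$. Then $\min K\ne0$, and $Z$ is a smooth closed surface. The involution $\iota:\xi\mapsto-\xi$ has no fixed point and reverses $V$. The quotient $Z/\iota$ is a regular level set in the projectivized cotangent bundle, which is orientable. We lift an orientation of $Z/\iota$ to $Z$, so that every orbit has a left and a right side.

Over a point with $K=0$ the field $V$ is vertical and the fibre of $Z$ is finite. Hence the points over $\{K<0\}$ are dense in every non-stationary orbit.

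A \emph{connection} is a non-stationary orbit that tends to saddles in both time directions. An orbit is \emph{recurrent} if it is neither stationary nor closed and lies in both of its limit sets.

\subsection{Local deformations}
Let $\mathcal S=[-1,1]^2$ be a small square in rescaled asymptotic coordinates, on which $\Sigma$ is the graph of $F$ over a plane. Then $\Hess F=2M\,\dd x\,\dd y$ with $M\ne0$. Over $\mathcal S$ lie four flow boxes of $V$, one pair for each coordinate direction, and $\iota$ exchanges the boxes of a pair.

For a smooth $\psi$ supported in $\mathcal S$, let $\Sigma_t$ be obtained by replacing $F$ with $F+2tM\psi$. Let $T_t(y)$ be the ordinate at $x=1$ of the nearly horizontal asymptotic curve of $\Sigma_t$ starting at $(-1,y)$. We claim that
\begin{equation}\label{hol}
\partial_tT_t(y)\big|_{t=0}=\int_{-1}^1(\beta\psi_y-\beta_y\psi)\,\dd x.
\end{equation}
Let $\Gamma_{ij}^l$ be the Christoffel symbols of the plane in the coordinates $(x,y)$, so that $\beta=\Gamma_{11}^2$. The symmetry of the third derivatives of $F$ and the flatness of the plane give
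\[
\frac{M_x}M=\Gamma_{11}^1-\Gamma_{12}^2,\qquad\frac{M_y}M=\Gamma_{22}^2-\Gamma_{12}^1,\qquad
\beta_y=\partial_x\Gamma_{12}^2-\Gamma_{12}^2\frac{M_x}M-\beta\frac{M_y}M.
\]
The slope of the perturbed curves is $-tq+\cO(t^2)$, where
\[
q:=\frac{\Hess(M\psi)(\partial_x,\partial_x)}{M}=\partial_x\Big(\psi_x+\Big(\frac{M_x}M-\Gamma_{12}^2\Big)\psi\Big)+\beta_y\psi-\beta\psi_y.
\]
Integration proves \eqref{hol}. The formula for the vertical curves is symmetric. Since $\iota$ preserves the orientation and reverses $V$, a deformation that moves the orbits in one box to their left does the same in its partner box.

Let $\ell$ be a closed orbit or a connection. By (G2), $\beta$ does not vanish identically on any arc of $\ell$. So we can choose $\mathcal S$ such that $\beta\ne0$ on it and $\ell$ passes over it exactly once, along $y=0$. We can also arrange that finitely many given closed orbits and connections, other than $\ell$ and $\iota\ell$, avoid $\mathcal S$. Indeed, they project locally to finitely many coordinate lines. With a cutoff $\chi_0\ge0$ equal to $1$ near $0$, formula \eqref{hol} yields two deformations.
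\begin{itemize}
\item[(D1)] For $\psi=\pm y\chi_0(x)\chi_0(y)$, the orbits near $\ell$ and $\iota\ell$ are pushed with positive speed to the left, or to the right, as we choose.
\item[(D2)] For $\psi=\pm y^2\chi_0(x)\chi_0(y)$, the orbit $\ell$ persists, because $q=0$ on $y=0$. Moreover $\partial_tT_t(y)=y\big(c+\cO(|y|+|t|)\big)$, with $c\ne0$ of either sign.
\end{itemize}
Recurrent orbits may cross all four boxes arbitrarily often, so they need a deformation that is monotone in all of them.

\begin{lemma}\label{lem-tw}
Let $Y$ be the closure of a recurrent orbit. For every point in an open and dense subset of $Y$ there are an arbitrarily small square $\mathcal S$ centred at its projection and a function $\psi$ with the following property. For small $|t|$, the exit point of every orbit crossing any of the four boxes moves weakly to the left as $t$ increases. For orbits passing near the centre, the speed is bounded below by a positive constant.
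\end{lemma}

\begin{proof}
In a flow box, $Y$ is the product of an interval and a perfect set. So a smooth function that vanishes on a relatively open part of $Y$ is flat there. Flatness of $\beta$ or $\gamma$ would give a proper relation, and so would flatness of $(\beta_y/\beta)_x$ or $(\gamma_x/\gamma)_y$. By (G3), these four functions are non-zero on an open and dense subset of $Y$. Choose $\mathcal S$ on which none of them vanishes.

Let $\chi\ge0$ be smooth on $\RR$ and positive exactly on $(-1,1)$, and let $\omega:=\chi^7$. We take $\psi=\omega(x)\omega(y)\Theta$, where $\Theta$ is the left-hand side of \eqref{rel} with unknown $f_i,g_i\in C[-1,1]$. Given signs $\epsilon_1,\epsilon_2$, we require for all $x,y\in[-1,1]$ that
\begin{equation}\label{sys}
\int\omega(x)\binom{\beta}{\beta_y}\Theta\,\dd x=\binom{0}{-\epsilon_1},\qquad
\int\omega(y)\binom{\gamma}{\gamma_x}\Theta\,\dd y=\binom{0}{-\epsilon_2}.
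\end{equation}
The operator on the left is the multiplication by two smooth Gram matrices plus an integral operator with smooth kernel. The matrices are invertible by the choice of $\mathcal S$. So the system is Fredholm of index zero, and its solutions are smooth.

For a solution of the homogeneous system, pairing with $\omega g_i$ and $\omega f_i$ gives $\iint\omega(x)\omega(y)\Theta^2=0$. Thus \eqref{rel} holds on $\mathcal S$. By (G3), first $f_2\equiv g_2\equiv0$, and then $f_1\equiv g_1\equiv0$. Hence \eqref{sys} is solvable, and \eqref{hol} becomes
\[
\partial_tT_t(y)\big|_{t=0}=\partial_y\int\beta\psi\,\dd x-2\int\beta_y\psi\,\dd x=2\epsilon_1\omega(y).
\]

All derivatives of $\psi$ up to order three are $\cO(\chi(y)^4)$. The slope $p(t,x,y)$ of the perturbed curves is found from a quadratic equation and satisfies
\[
|p|+|\partial_yp|=\cO(|t|\chi(y)^4),\qquad\partial_tp=-q+\cO(|t|\chi(y)^8).
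\]
The curve starting at height $y$ therefore stays within $\cO(|t|\chi(y)^4)$ of that height. Integrating along it, we obtain
\[
\partial_tT_t(y)=\int_{-1}^1\partial_tp\,\exp\Big(\int_x^1\partial_yp\Big)\dd x=2\epsilon_1\omega(y)+\cO(|t|\chi(y)^8).
\]
So $\epsilon_1\partial_tT_t\ge\omega$ for small $|t|$. The same holds for the vertical curves with $\epsilon_2$. We choose both signs to correspond to the left side.
\end{proof}

\subsection{Removing connections and recurrence}
A \emph{polycycle} is a cyclic sequence of connections which turns to the same side at every saddle. It has a return map on that side. We use two classical facts on smooth flows with hyperbolic zeros on closed orientable surfaces, see \cite[Ch.~2]{nz} and \cite[Ch.~4]{pdm}.
\begin{itemize}
\item[(F1)] A limit set is a zero, a closed orbit or a polycycle, or it contains a recurrent orbit.
\item[(F2)] A recurrent orbit meets a closed transversal $C$. Either the orbit lies in the closure of a stable separatrix, or its component is a torus without zeros for which $C$ is a global cross-section.
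\end{itemize}

Let $\cU\subset\mathcal G_0$ be open and non-empty. We must find a non-trapping interface in $\cU$. After shrinking $\cU$, the saddles and their separatrices can be labelled continuously. Call a separatrix \emph{captured} if it tends to a sink, a source or a hyperbolic closed orbit. This property persists under perturbation. We shrink $\cU$ to a neighbourhood of an interface with the largest number of captured separatrices. Then each separatrix is captured either for all interfaces in $\cU$ or for none. In the second case we call it \emph{free}. Note that $\iota$ exchanges stable and unstable separatrices.

\smallskip
\emph{Step 1. No free separatrix tends to a closed orbit.}
Suppose that a free unstable separatrix tends to a closed orbit $\ell$. On the side from which it approaches, the return map satisfies $\sP(y)<y$ on some interval $(0,y_1]$. Deformation (D2) preserves this inequality and makes $\sP'(0)<1$. The separatrix still meets $(0,y_1)$, so it becomes captured. This is a contradiction.

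\smallskip
\emph{Step 2. There are no polycycles.}
Let $\sP$ be the return map of a polycycle, defined on $(0,y_1]$. If $\sP$ is the identity, apply (D1) to one of the closed orbits, away from the connections, to destroy this property. Using $\iota$ if necessary, we may then assume $\sP(y_1)<y_1$. Now push one connection by (D1) into the side of the return map. Each connection of the polycycle is either unchanged or pushed into that side. The new return map thus sends $(0,y_1]$ into $[\eps,y_1)$ for some $\eps>0$, and the pushed unstable separatrix meets $(0,y_1)$. This free separatrix tends to a closed orbit, contrary to Step~1.

\smallskip
\emph{Step 3. If $\Sigma\in\cU$ has the largest number of connections, then all its free separatrices are connections.}
Suppose that a free unstable separatrix $\ell_u$ is not a connection. By (F1) and Steps 1--2, it accumulates on the closure $Y$ of a recurrent orbit. By (F2), so does a stable separatrix $\ell_s$, which is then also free and not a connection.

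Apply Lemma~\ref{lem-tw} at a point of $Y$, with $\mathcal S$ disjoint from the projections of all connections. This is possible because these are locally finitely many coordinate lines. Let $\Sigma_t\in\cU$ for $|t|\le t_0$. The existing connections persist. By maximality, neither $\ell_u(t)$ nor $\ell_s(t)$ is ever a connection. By (F1), (F2) and Steps 1--2, for each $t$ each of them crosses some closed transversal infinitely often.

Let $J$ be the exit side of the box containing the chosen point of $Y$. Let $y$ be a coordinate on $J$ which increases to the left and vanishes on the orbit of that point. For any $\eps>0$ there are crossings $y_u,y_s\in(-\eps,\eps)$ of $\ell_u,\ell_s$ with $J$. Assume $y_u<y_s$; otherwise use negative $t$. Continue both crossings by the implicit function theorem to a maximal interval $[0,t_1)\subset[0,t_0)$. The holonomy of the flow preserves left and right, so Lemma~\ref{lem-tw} gives $y_u'\ge c>0$ and $y_s'\le0$, with $c$ independent of $\eps$. The two points cannot meet, as this would create a connection. For small $\eps$ it follows that $t_1\le2\eps/c<t_0$.

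Measure the flight time of each separatrix between $J$ and a fixed small neighbourhood of its saddle. If this time stays bounded along a sequence $t\to t_1$, the implicit function theorem continues the crossing beyond $t_1$. So for one of the two, say $\ell_u$, the flight time tends to infinity. The arc of $\ell_u(t)$ from the saddle to $y_u(t)$ then follows ever longer parts of $\ell_u(t_1)$. Hence it crosses a fixed closed transversal an unbounded number of times, always in the same direction. But these arcs form a continuous family with converging endpoints, so their intersection numbers with a fixed closed curve are bounded. This is a contradiction.

\smallskip
\emph{Step 4. There are no free separatrices.}
Take $\Sigma$ as in Step 3, and suppose that it has a connection $\ell$. Let $\ell'$ be the unstable separatrix that follows $\ell$ on the left. If $\ell'$ is captured, then pushing $\ell$ slightly to the left by (D1) sends it into the same basin. This is impossible, as $\ell$ is free. So $\ell'$ is a connection. Repeating the argument produces a polycycle, contrary to Step 2.

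\smallskip
\emph{Step 5. After shrinking $\cU$, there are no recurrent orbits.}
By (F2) and Step 4, a recurrent orbit lies on a torus with a global cross-section $C$. The return map $\sP_0$ has irrational rotation number, and it is conjugate to a rotation by Denjoy's theorem. Apply Lemma~\ref{lem-tw} with boxes disjoint from $C$. For $t>0$ the lifted return maps satisfy $\sP_t\ge\sP_0$, strictly on an open set. By minimality, $\sP_t^n>\sP_0^n$ everywhere for some $n$, so the rotation number increases strictly. It is therefore rational for some small $t$, and there is a closed orbit. We make it hyperbolic by (D2) and shrink $\cU$ so that it persists. By (F2), this component then has no recurrent orbit. We repeat this for the finitely many components of $Z$.

\smallskip
\emph{Step 6. For some $\Sigma\in\cU$ all closed orbits are hyperbolic.}
Given $\Sigma\in\cU$ and a closed orbit, (D1) gives $\partial_t\sP_t>0$ on a compact transversal segment $J$ across that orbit. Realize the deformation by an isotopy of $\RR^3$. The inequality then holds for all interfaces in a neighbourhood $\mathcal V$ of $\Sigma$. The equation $\sP_t(y)=y$ defines $t$ as a function of $y$, whose critical points are the non-hyperbolic fixed points. By Sard's theorem, the interfaces with such a point in $J$ form a closed nowhere dense subset of $\mathcal V$. The triples consisting of an interface, a periodic point and its period form a separable metrizable space. So countably many pairs $(\mathcal V,J)$ account for all closed orbits, and Baire's theorem applies.

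\subsection{Conclusion}
Let $\Sigma$ be as in Step 6. The flow $\Phi_t$ preserves the Liouville measure on $\{a=0\}$. This measure is homogeneous of degree one, so it equals $\dd|\xi|\,\dd m$ for a smooth area $m$ on $Z$. Consequently $|\xi(0)|/|\xi(t)|$ is the Jacobian of the flow of $V$ with respect to $m$.

By (F1) and Steps 2--6, each orbit of $V$ is a zero, or is a hyperbolic closed orbit, or tends in one time direction to a sink, a source or such a closed orbit. The zeros have non-zero divergence by (G1). In every case the Jacobian tends to zero in one time direction. Hence $\Sigma$ is non-trapping.

\section{Proof of Theorem~\ref{thm4}}\label{sec5}
The first claim is in Lemma~\ref{lem-tr}. For the second, we show that an eigenvalue which survives all small changes of the container forces a spectral gap next to it. Functions on a container are extended by zero to $\RR^3$, and $\nu$ is the outer unit normal of the container.

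\subsection{Unique continuation}

\begin{lemma}\label{lem-uc}
Let $v\in\ran1_J(L)$ with $J$ bounded. If $\partial_\nu L^jv=0$ on a non-empty open set $U\subset\partial\Omega$ for all $j\ge0$, then $v=0$.
\end{lemma}

\begin{proof}
Suppose that in a ball $O$ one has $\Delta^jv=(\pm L)^jv$ for all $j$, in the sense of distributions. As $\|L^jv\|\le C^j\|v\|$, the series $\sum_j(-\tau^2\Delta)^jv/(2j)!$ defines a harmonic function of $(x,\tau)\in O\times\RR$. So $v$ is real-analytic in $O$.

This applies to balls in $\Omega\setminus\Sigma$ and to small balls centred on $U$. It also applies to a small ball centred on $\Sigma$ if $v$ vanishes on one side of $\Sigma$ there, since any test function can be changed on that side into an element of $\dom L_{\min}$. Since $v$ vanishes outside $\Omega$ and $\Omega$ is connected, $v=0$.
\end{proof}

\subsection{A persistent eigenvalue}
We first record a compactness property. Let $\Omega_j\to\Omega$ in $C^3$, and let $u_j$ be eigenfunctions for $\Omega_j$, bounded in $L^2$, with eigenvalues $E_j\to E$. Schauder estimates give uniform $C^{2,\alpha}$ bounds up to the outer boundaries. Hence any weak limit $u$ vanishes on $\partial\Omega$, and the gradients converge uniformly near $\partial\Omega$. The identity $\langle u_j,(L-E_j)\phi\rangle=0$ passes to the limit for $\phi\in\dom L_{\min}$ vanishing near $\partial\Omega$. It follows that $u\in\ker(L_{\min}^*-E)=\ker(L-E)$.

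Let $e\in L^2(\RR^3)$ be a real unit vector, and let $I$ be a compact interval in the interior of $\spece L$. Let $\mathcal F$ be the set of containers admitting $E\in I$ and a real $u\in\ker(L-E)$ with
\begin{equation}\label{norm}
\langle e,u\rangle=1,\qquad\|u\|^2\le3/2.
\end{equation}
This set is closed. Countably many such sets cover all containers with an eigenvalue in the interior of $\spece L$. So it suffices to obtain a contradiction from the assumption that $\mathcal F$ contains a non-empty open set $\mathcal W$.

By Bessel's inequality, two vectors satisfying \eqref{norm} cannot be orthogonal. Hence $E=E(\Omega)$ is unique, and it is continuous on $\mathcal W$ with respect to $C^3$ convergence. Let $u(\Omega)$ be the eigenfunction of least norm satisfying \eqref{norm}. Its norm is lower semicontinuous in $\Omega$, so it has a point of continuity $\Omega_0\in\mathcal W$. By uniqueness of the minimizer, $u(\Omega)\to u(\Omega_0)$ in $L^2$ as $\Omega\to\Omega_0$ in $C^\infty$.

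From now on $L$ is the operator for $\Omega_0$. For a small smooth $\delta\ge0$ on $\partial\Omega_0$, let $\Omega_\delta$ be the container bounded by the points $x+\delta(x)\nu(x)$. Fix $r\ge3$ such that $\Omega_\delta\in\mathcal W$ whenever $\|\delta\|_{C^r}$ is small. Write $E_\delta,u_\delta$ for $E(\Omega_\delta),u(\Omega_\delta)$. On $\partial\Omega_0$ we have
\[
u_\delta=-\delta w_\delta,\qquad w_\delta(x):=\int_0^1\nu(x)\cdot\nabla u_\delta\big(x+\tau\delta(x)\nu(x)\big)\,\dd\tau,
\]
and $w_0=\partial_\nu u_0$. Green's formula near $\partial\Omega_0$ gives
\begin{equation}\label{green}
\langle u_\delta,(L-E_\delta)v\rangle_{L^2(\Omega_0)}=-\int_{\partial\Omega_0}\delta\,w_\delta\,\partial_\nu v,\qquad v\in\dom L.
\end{equation}
In particular,
\begin{equation}\label{shift}
(E_\delta-E_0)\langle u_\delta,u_0\rangle=\int_{\partial\Omega_0}\delta\,w_\delta w_0.
\end{equation}
By Lemma~\ref{lem-uc} there is a coordinate disc $U\subset\partial\Omega_0$ with $w_0\ne0$ on $\overline U$.

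The eigenvalue $E_0$ is simple. Indeed, let $v\in\ker(L-E_0)$ be orthogonal to $u_0$, and take $\delta=t\varphi$ with $\varphi\ge0$ and $t\to0^+$. Then $E_\delta-E_0=\cO(t)$ by \eqref{shift}, and $\langle u_\delta,v\rangle\to0$. So \eqref{green} gives $\int\varphi\,w_0\,\partial_\nu v=0$. Thus $\partial_\nu v=0$ on $U$, and $v=0$ by Lemma~\ref{lem-uc}.

Simplicity and the compactness property show that $u_\delta\to u_0$ weakly and $w_\delta\to w_0$ uniformly as soon as $\|\delta\|_{C^r}\to0$. By \eqref{shift}, for $\delta\ge0$ supported in $U$ and small in $C^r$,
\begin{equation}\label{shift2}
C^{-1}\int\delta\le E_\delta-E_0\le C\int\delta.
\end{equation}

\subsection{Test functions}
The function $w_\delta$ is less regular than $\delta$. To compensate for this loss we use the fact that H\"older norms of negative order do not depend on the class of test functions, cf.~\cite{cz}.

We work in the coordinates of $U$. Fix non-zero functions $\theta_1,\theta_2\ge0$ in $C_c^\infty(U)$ whose supports are at distance at least $5\rho_0$, where $0<\rho_0\le1$. An \emph{$l$-atom} is a function $\varphi\in C_c^\infty(B(x,\rho))$, with $\rho\le\rho_0$ and $B(x,2\rho)\subset U$, such that $|\partial^\alpha\varphi|\le\rho^{r-|\alpha|}$ for $|\alpha|\le l$. Put $l:=r+3$. For $g\in L^1(U)$, let $\fm(g)$ be the supremum of $|\int g\varphi|$ over all $l$-atoms. Let $\fm_+(g)$ be the supremum over all non-negative $(l+3)$-atoms. Then
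\begin{equation}\label{atoms}
\fm(g)\le C\,\fm_+(g).
\end{equation}

To see this, take an $l$-atom $\varphi$ and a small $\tau>0$. Cover its support by $\cO(\tau^{-2})$ discs of radius $\tau\rho$ centred in $B(x,\rho)$, with a standard partition of unity $(\chi_i)$. Let $p_i$ be the Taylor polynomial of $\varphi$ of degree $l-1$ at the $i$-th centre. Then $\chi_i(\varphi-p_i)$ is $C\tau^{l-r}=C\tau^3$ times an $l$-atom. Also $\chi_ip_i=\chi_i(p_i+C\rho^r)-C\rho^r\chi_i$ is $C_\tau$ times a difference of two non-negative $(l+3)$-atoms. So $\fm\le C\tau\fm+C_\tau'\fm_+$, and a small $\tau$ gives \eqref{atoms}.

\subsection{Conclusion}
Let $\varphi$ be a non-negative $(l+3)$-atom, possibly zero, with disc $B(x,\rho)$. Let $\theta$ be one of $\theta_1,\theta_2$ whose support is at distance at least $\rho_0$ from this disc; if $\varphi=0$, either one is allowed. Consider $\delta=\eta(\varphi+t\theta)$ with small $\eta>0$. By \eqref{shift2} and the intermediate value theorem there are constants $c_1,c_2$, independent of $\varphi$ and $\eta$, such that
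\[
E_\delta=E:=E_0+c_1\eta\quad\text{for some }t\in[1,c_2].
\]
We fix this $t$ and put $\zeta:=w_\delta/w_0-1$ on $U$. Then $\sup|\zeta|\to0$ as $\eta\to0$, uniformly in $\varphi$.

Near $\supp\theta$ the boundaries $\partial\Omega_\delta$ are uniformly smooth, so $\zeta$ is bounded in $C^{l+1}$ there. Near $B(x,\rho)$ we dilate by $1/\rho$. The dilated boundaries are bounded in $C^{l+3}$. The dilated functions $u_\delta/\rho$ are bounded, since $u_\delta$ is uniformly Lipschitz and vanishes on $\partial\Omega_\delta$. Schauder estimates give $|\partial^\alpha\zeta|\le C\rho^{-|\alpha|}$ on $B(x,\rho)$ for $|\alpha|\le l+1$.

By interpolation there is $\eps(\eta)\to0$, independent of $\varphi$, such that $\zeta\varphi$ is $\eps(\eta)$ times an $l$-atom and $\|\zeta\theta\|_{C^l}\le\eps(\eta)$. A fixed partition of unity writes $\zeta\theta$ as a combination of boundedly many $l$-atoms with coefficients $\cO(\eps(\eta))$.

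Let $v\in\dom L$, and let $g$ be $w_0\partial_\nu v$ times the density of the surface measure. Dividing \eqref{green} by $\eta$, we obtain
\[
\Big|\int g\varphi+t\int g\theta\Big|\le\frac2\eta\|(L-E)v\|+C\eps(\eta)\,\fm(g).
\]
The case $\varphi=0$ bounds both integrals $\int g\theta_i$. The general case then gives $\fm_+(g)\le C\eta^{-1}\|(L-E)v\|+C\eps(\eta)\fm(g)$. Together with \eqref{atoms}, this yields $\fm(g)\le C\eta^{-1}\|(L-E)v\|$ for all small $\eta$.

Thus there is a compact interval $J\subset\spece L$ of positive length, slightly to the right of $E_0$, such that for every $\phi\in C_c^\infty(U)$
\[
\Big|\int\phi\,\partial_\nu v\Big|\le C_\phi\|(L-E)v\|,\qquad E\in J,\quad v\in\dom L.
\]
Let $v\in\ran1_J(L)$. Split $J$ into $n$ equal intervals, and let $v=\sum v_i$ be the corresponding orthogonal decomposition. Applying the estimate to each $v_i$ with $E$ in its interval gives
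\[
\Big|\int\phi\,\partial_\nu v\Big|\le\frac{C_\phi|J|}n\sum_i\|v_i\|\le\frac{C_\phi|J|}{\sqrt n}\|v\|\xrightarrow{n\to\infty}0.
\]
So $\partial_\nu v=0$ on $U$ for all $v\in\ran1_J(L)$. Lemma~\ref{lem-uc} gives $1_J(L)=0$, which contradicts $J\subset\spece L$. Theorem~\ref{thm4} is proved.

\section{Proof of Theorem~\ref{thm5}}\label{sec6}

\subsection{The symbol on a surface of revolution}\label{ss-sym}
Let $l$ be the arclength along the meridian and $\theta$ the angle, with dual variables $\sigma$ and $\mu$. Let $\rho$ be the distance to the axis, and let $\kappa_p,\kappa_m$ be the normal curvatures of the parallels and the meridians. Then
\[
a=-(\kappa_p\sigma^2+\kappa_m\mu^2/\rho^2)/|\xi|.
\]
On a null bicharacteristic $\mu$ is constant, and
\begin{equation}\label{rev}
\kappa_p\sigma^2=-\kappa_m\mu^2/\rho^2,\qquad\dot l=-2\kappa_p\sigma/|\xi|,\qquad\dot\theta=-2\kappa_m\mu/(\rho^2|\xi|).
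\end{equation}

On a round torus, $\kappa_m$ is a positive constant and $\kappa_p$ has two simple zeros. If $\mu\ne0$, then $\kappa_p<0$ and $\dot l\ne0$. So $l(t)$ tends to a zero of $\kappa_p$, and $|\sigma|\to\infty$. If $\mu=0$, the orbit stays at a zero of $\kappa_p$, where $\dot\sigma=\kappa_p'|\sigma|$, and it is again unbounded. Thus round tori are non-trapping, which completes the proof of Theorem~\ref{thm3}.

\subsection{Symmetric containers}
Let $\Sigma$ be as in Theorem~\ref{thm5}. Then $\kappa_p>0$ away from the poles, and $a\ne0$ over the poles. So $A^2-\partial_\theta^2$ is elliptic. For a rotationally symmetric container, $L$, $A$ and $G$ respect the decomposition by angular momentum. If $v\in\dom A$ and $\partial_\theta v=\rmi mv$, then $(A^2-\partial_\theta^2)v\in H^{-1}(\Sigma)$, and hence $v\in H^1(\Sigma)$. Thus $A$ has compact resolvent for each angular momentum $m$. By Lemma~\ref{lem-tr} the same holds for $L$. This proves (a).

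\subsection{Arbitrary containers}
Let $L_1$ correspond to any container $\Omega_1$, and $L_2$ to a symmetric container $\Omega_2$. Take $\chi\in C_c^\infty(\Omega_1\cap\Omega_2)$ equal to $1$ near $\overline{\Omega_-}$. For a bounded interval $I$ put $\mathcal J:=\chi1_I(L_1)$. By elliptic regularity, $L_2\mathcal J-\mathcal JL_1=[\Delta,\chi]1_I(L_1)$ is of trace class, and $(1-\chi)1_I(L_1)$ is compact.

By Pearson's theorem \cite[Thm.~XI.7]{rs}, the strong limit of $e^{\rmi tL_2}\mathcal Je^{-\rmi tL_1}$ as $t\to\infty$ exists on the absolutely continuous subspace of $L_1$. The limit intertwines the two operators, and by the compactness just noted it is isometric on the part of this subspace in $\ran1_I(L_1)$. As $L_2$ has pure point spectrum, this part is trivial. This proves (b).

\subsection{Conclusion}
Under the assumptions of (c), take a null bicharacteristic over a point with $x_3\in(z_1,z_2)$. There $\kappa_m=-\rho''(1+\rho'^2)^{-3/2}<0$, so $\mu\ne0$. By \eqref{rev}, $|\dot x_3|$ is comparable to $\sqrt{\rho''}$, the angle $\theta$ is monotone, and $|\dd\theta/\dd x_3|=\sqrt{\rho''/\rho}$.

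If $\rho'''(z_i)=0$, then in one time direction $x_3(t)$ tends to $z_i$ without reaching it, so the orbit is not periodic. If both zeros are simple, the orbit is confined to $[z_1,z_2]$, and $\theta$ advances by $\int_{z_1}^{z_2}\sqrt{\rho''/\rho}$ during each crossing of this interval. Periodicity would force this number into $\pi\mathbb{Q}$.

In both cases Lemma~\ref{lem-wp}(b) gives $\spece L=\RR$. By Theorem~\ref{thm4} there are no eigenvalues for a generic container, and by (b) the spectrum is then purely singular continuous.

\end{document}
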